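\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}

\title[Uniqueness and nonexistence of cornered Einstein metrics]{Uniqueness and nonexistence of cornered asymptotically hyperbolic Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
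This paper treats the global filling problem for asymptotically hyperbolic Einstein metrics whose conformal infinity is a manifold with boundary. The filling has a second, finite boundary, which is umbilic with constant mean curvature and meets infinity at a prescribed angle. It is shown that, in every boundary dimension $n\geq3$ and at every angle, the only filling of the round ball is a wedge in hyperbolic space. No assumption is made on topology or symmetry. The proof rests on a pointwise inequality, valid whenever the conformal infinity is asymptotically Einstein at its own boundary: the mass aspect of the finite boundary, which the formal theory leaves free, is at most an explicit multiple of that of the Loewner--Nirenberg metric. Finally, in every dimension $n\geq 3$ and at every angle, open sets of conformal classes are found that have no filling of any topology.
\end{abstract}

\maketitle

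\section{Introduction}

This paper is concerned with global uniqueness and existence for asymptotically hyperbolic (AH) Einstein metrics on manifolds with a corner. The data are a compact conformal manifold $(M^n,[\tau])$ with boundary $S$ and an angle $\theta_0\in(0,\pi)$. A \emph{filling} is a manifold $X^{n+1}$ with two boundary faces $M$ and $Q$ meeting along $S$, together with a metric $g$ that has conformal infinity $[\tau]$ and satisfies
\begin{equation}\label{problem}
\Ric(g)=-ng,\qquad K_Q=\lambda g|_{TQ},\qquad \lambda=-\cos\theta_0 .
\end{equation}
Here $K_Q$ is the second fundamental form of the finite boundary $Q$. This is the boundary value problem of the AdS/BCFT correspondence \cite{Tak11,NTU12}, in which $Q$ is a brane and $\lambda$ is proportional to its tension. If the interior of $M$ has a complete conformal metric $h$ with $\Ric(h)=-(n-1)h$, then one filling is
\begin{equation}\label{warped}
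g=\csc^2(\theta)\,[d\theta^2+h],\qquad 0<\theta\leq\theta_0 .
\end{equation}
For the round ball, this is the region of $\Hy^{n+1}$ on one side of an equidistant or totally geodesic hypersurface. We call it the \emph{hyperbolic wedge}.

McKeown \cite{McK17} developed the formal theory of \eqref{problem} at the corner. He showed that it can always be solved to order $n$ in polar coordinates, and to infinite order when the angle is nonresonant. At order $n$ a scalar function on $S$ may be chosen freely. This leaves two basic questions. Does the conformal infinity determine the metric globally, at least in the model case of the ball? And does a global solution always exist?

For closed $M$, the first question is that of the rigidity of $\Hy^{n+1}$. It was answered by Andersson and Dahl \cite{AD98} for spin manifolds, by Qing \cite{Qin03} in low dimensions, and in general by the volume comparison method of Dutta and Javaheri \cite{DJ10} and Li, Qing, and Shi \cite{LQS17}. With a corner, the closest result is that of Almaraz and de Lima \cite[Theorem 1.6]{AdL20}, who treated spin manifolds with $\theta_0=\frac\pi2$. At other angles they proved rigidity for spin metrics that approach the wedge to order greater than $n+1$ \cite{AdL22}. By the formal theory, however, the Einstein equations do not give this much decay at the corner. Our main theorem answers the first question for the ball.

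\begin{theorem}\label{ballthm}
Let $n\geq3$ and $\theta_0\in(0,\pi)$. Every filling of the round $n$-ball at angle $\theta_0$ is isometric to the hyperbolic wedge of angle $\theta_0$.
\end{theorem}

Fillings are defined precisely in Definition \ref{filldef}. The topology of $X$ and $Q$ is arbitrary, and $Q$ may have closed components. At the corner we ask that the metric be conormal in polar coordinates and approach its model at some positive rate, however small.

Theorem \ref{ballthm} follows from an a priori bound on McKeown's free function. Let $h_*$ be the Loewner--Nirenberg metric of $M$, that is, the complete conformal metric of scalar curvature $-n(n-1)$ on its interior. Let $\rho$ be the $\tau$-distance to $S$. For a metric $h$ near $S$, set $E(h)=\Ric(h)+(n-1)h$, and define the \emph{mass aspect}
\begin{equation}\label{mudef}
\mu(h)=-\frac1{(n-1)(n-2)}\lim_{\rho\to0}\rho^{-n}E(h)(\rho\partial_\rho,\rho\partial_\rho),
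\end{equation}
a function on $S$, when the limit exists. We call $(M,[\tau])$ \emph{asymptotically Einstein} if $S$ is umbilic and $|E(h_*)|_{h_*}=O(\rho^{n-1})$. In that case we always choose $\tau$ so that $S$ is totally geodesic. This is a local condition at $S$, studied in \cite{BGW23}. For $n=3$ it says only that $S$ is umbilic, and in all dimensions it holds for domains in $\Sp^n$ bounded by round spheres.

By the Gauss equation, the metric $h_Q=\sin^2(\theta_0)g|_{TQ}$ also has scalar curvature $-n(n-1)$. The geodesics normal to $Q$ identify its ends with a collar of $S$ in $M$, so that $\mu(h_Q)$ makes sense.

\begin{theorem}\label{massthm}
Let $(M^n,[\tau])$, $n\geq3$, be asymptotically Einstein, and let $(X,g)$ be any filling at angle $\theta_0$. Then $\mu(h_*)$ and $\mu(h_Q)$ exist, and at every point of $S$,
\begin{equation}\label{massineq}
a_n(\theta_0)\,\mu(h_Q)\leq\mu(h_*),\qquad a_n(\theta_0)=\frac{n-2}{\sin^{n-2}\theta_0}\int_0^{\theta_0}\sin^{n-3}\theta\,d\theta .
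\end{equation}
Equality holds at a point if and only if, near the whole component of $S$ containing that point, $h_*$ is Einstein and $g$ is the warped product \eqref{warped} with $h=h_*$.
\end{theorem}

The right side of \eqref{massineq} is found by solving a scalar equation on $M$, and involves neither the filling nor the angle. The inequality may be compared with Miao's proposal \cite{Mia24} that the limit of minimal tension bounds the Casimir energy of a slab. Together with the positive mass theorem, it gives a two-sided estimate.

\begin{corollary}\label{masscor}
Let $M\subset\Sp^n$ be bounded by finitely many disjoint round spheres $S_i$. Choose $\tau$ to agree near each $S_i$ with the metric of the unit hemisphere near its equator. Then every filling at angle $\theta_0$ satisfies
\[
0\leq\int_{S_i}\mu(h_Q)\leq\frac1{a_n(\theta_0)}\int_{S_i}\mu(h_*).
\]
\end{corollary}

In particular, the masses of the ends of $Q$ are $O((\pi-\theta_0)^{n-2})$ in the Karch--Randall limit $\theta_0\to\pi$ \cite{KR01}, uniformly over all fillings.

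We turn to the second question. For closed $M$, Gursky and Han \cite{GH17} found conformal classes on $\Sp^7$ that have no Einstein filling on the ball. In our setting $M\times[0,1]$ is always a candidate for $X$, and the formal solution gives a candidate for $g$ near the corner. Nevertheless, existence fails at every angle, even when $X$ is allowed to vary.

\begin{theorem}\label{nonthm}
Let $n\geq3$ and $\theta_*\in(0,\pi)$. Let $M=\mathbb{RP}^{n-1}\times[0,1]$ if $n$ is odd, and $M=\mathbb{RP}^{n-2}\times B^2$ if $n$ is even. There is a nonempty $C^3$-open set of conformal classes on $M$, no member of which has a filling at any angle $\theta_0\in[\theta_*,\pi)$. The set contains a locally conformally flat class. Apart from this last assertion, the same holds for the simply connected manifold $\mathbb{CP}^2\times[0,1]$.
\end{theorem}

The restriction $n\geq3$ is necessary, since for $n=2$ the filling \eqref{warped} always exists. We do not know whether there is a domain in $\R^n$ with no filling.

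All three theorems come from studying the distance to $Q$. Its renormalized boundary value is a metric $h_0$ in the conformal class on $M$, and the second variation formula shows that $h_0\leq h_*$. Near the corner, the level sets of the distance give a family $h_\theta$ joining $h_0$ to $h_Q$. We show that $\mu(h_\theta)$ obeys a linear ODE in $\theta$, whose solution yields the constant $a_n(\theta_0)$. For the ball, $\mu(h_*)=0$, so $\mu(h_Q)\leq0$. The positive mass theorem, applied to the $n$-manifold $Q$ rather than to $X$, then forces equality. For $n\geq8$ and $Q$ not spin, this step relies on the recent preprints cited with Theorem \ref{pmt} below. Theorems \ref{massthm} and \ref{nonthm} do not use the positive mass theorem.

For Theorem \ref{nonthm}, we choose $M$ so that $h_*$ is very small on a large region. The inequality $h_0\leq h_*$ then keeps $Q$ far from that region, and distance functions from points behave there as if $Q$ were absent. For these we adapt the estimates of \cite{DJ10,LQS17}, which have recently been localized in \cite{CG25,MWYZ26}; see also \cite{Lor26}. Concentration compactness \cite{Lio85} and a center of mass construction, in the manner of \cite{BC88}, then produce a null-cobordism that cannot exist.

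Section \ref{backsec} contains definitions, the results we quote, and a normal form at the corner. In Section \ref{distsec} we prove that $h_0\leq h_*$, and in Section \ref{odesec} we analyze the equations at the corner. Theorems \ref{ballthm} and \ref{massthm} and Corollary \ref{masscor} are proved in Section \ref{uniqsec}, and Theorem \ref{nonthm} in Section \ref{nonsec}.

\section{Background}\label{backsec}

Throughout, $n\geq3$, and $M^n$ is compact and connected, with nonempty boundary $S$ and a smooth metric $\tau$. Near $S$ we use Fermi coordinates $(x,\rho)\in S\times[0,\rho_0)$, in which $\tau=d\rho^2+k_\rho$.

Fix $\varepsilon\in(0,1]$. Let $\cA_j$ be the space of functions $f$ on $[0,\theta_0]_\theta\times S\times(0,\rho_0)$ such that
\[
\rho^{-\varepsilon}\partial_\theta^iZ_1\cdots Z_lf
\]
is continuous and bounded whenever $i\leq j$, $l\geq0$, and each $Z$ is $\theta\partial_\theta$, $\rho\partial_\rho$, or a vector field on $S$. A tensor lies in $\cA_j$ if its components with respect to the coframe $d\theta$, $d\rho/\rho$, $dx^a/\rho$ do.

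\begin{definition}\label{filldef}
Let $X^{n+1}$ be a compact connected manifold with corners, with $\partial X=M\cup Q$ and corner $M\cap Q=S$. A smooth metric $g$ on $X\setminus M$ makes $X$ a \emph{filling} of $(M,[\tau])$ at angle $\theta_0$ if the following hold.
\begin{enumerate}[(a)]
\item The equations \eqref{problem} are satisfied, with the convention that the boundary of a Euclidean ball has positive second fundamental form.
\item If $r$ is a defining function for $M$, then $r^2g$ extends to a $C^2$ metric on $X\setminus S$, and induces on $M\setminus S$ a smooth metric conformal to $\tau$.
\item A deleted neighborhood of $S$ is diffeomorphic to $[0,\theta_0]\times S\times(0,\rho_0)$, with $S$ reached as $\rho\to0$, with $Q=\{\theta=\theta_0\}$, and with $M=\{\theta=0\}$ parametrized by its Fermi coordinates. For some $\varepsilon>0$,
\[
\sin^2(\theta)\,g-d\theta^2-\rho^{-2}\tau\in\cA_2 .
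\]
\end{enumerate}
\end{definition}

The definition depends only on $[\tau]$. By the normal form theorem of \cite{McK19}, condition (c) holds for the admissible solutions considered in \cite{McK17}. It also allows the nonintegral powers of $\rho$, the powers of $\log\rho$, and the terms $\theta^n\log\theta$ that arise in the formal theory. Conditions (b) and (c) make $X\setminus M$ a complete length space.

The metric $h_*$ exists and is unique by \cite{LN74,AM88}. By \cite{Maz91,ACF92}, $h_*=u^{-2}\tau$, where $u/\rho$ is polyhomogeneous and equals $1$ on $S$. Its expansion begins with integral powers of $\rho$ and a possible term $\rho^n\log\rho$, and is locally determined modulo $O(\rho^n)$. The coefficient of $\rho$ is a multiple of the mean curvature of $S$.

We use the positive mass theorem in the following form.

\begin{theorem}\label{pmt}
Let $(N^n,h)$ be complete, with scalar curvature $-n(n-1)$. Suppose that on one end, $h$ differs from $dt^2+\sinh^2(t)g_{\Sp^{n-1}}$ by a tensor that is $O(e^{-\sigma t})$ together with its covariant derivatives, where $\sigma>\frac n2$. Then
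\[
-\lim_{T\to\infty}\int_{\{t=T\}}\sinh(t)\,E(h)(\partial_t,\partial_t)\,dA\geq0 .
\]
\end{theorem}

By Herzlich's formula \cite{Her16}, the left side is a positive multiple of the energy of the end as defined in \cite{Wan01,CH03}. Its nonnegativity for spin manifolds is proved in \cite{CH03}, and this covers $n=3$ after passing to the orientation cover. For $n\geq4$ the statement, with no spin assumption and arbitrary other ends, is in \cite{Tsa26}, which builds on \cite{ACG08,CD19,BW26}. See also \cite{HKLZ26} for the case of one end, which is the case needed for Theorem \ref{ballthm}.

We next extend the normal form of \cite{McK19} to our class of metrics.

\begin{lemma}\label{normlem}
After decreasing $\rho_0$ and making a change of coordinates that is the identity at $\theta=0$, is $C^2$ up to $\theta=0$, and is smooth elsewhere, we have
\begin{equation}\label{normform}
g=\csc^2(\theta)\,[d\theta^2+h_\theta],\qquad h_\theta-\rho^{-2}\tau\in\cA_2,
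\end{equation}
where the $h_\theta$ are metrics on $S\times(0,\rho_0)$ and still $Q=\{\theta=\theta_0\}$.
\end{lemma}

\begin{proof}
Let $G=\sin^2(\theta)g$. The Einstein equation gives $|d\theta|_G=1$ at $\theta=0$, so the function $F=(1-|d\theta|_G^2)/\sin\theta$ lies in $\cA_1$. We seek a new angle $\hat\theta$, defined by $\tan(\hat\theta/2)=e^{-\psi}\tan(\theta/2)$, such that $|d\hat\theta|_g=\sin\hat\theta$ and $\hat\theta=\theta_0$ on $Q$. This means
\[
-2\langle d\theta,d\psi\rangle_G+\sin(\theta)|d\psi|_G^2=F,\qquad\psi|_{\theta=\theta_0}=0 .
\]

Put $y=(x,\log\rho)$. For small $\rho$ and small $p=d_y\psi$, the equation can be written as $\partial_\theta\psi=\Phi(\theta,y,p)$. Here $\Phi$ and $\partial_\theta\Phi$ remain bounded under repeated application of $\theta\partial_\theta$, $\partial_y$, and $\partial_p$, and at $p=0$ both $\Phi$ and $\partial_p\Phi$ lie in $\cA_1$. Solve the characteristic system $y'=-\partial_p\Phi$, $p'=\partial_y\Phi$ from $(y_0,0)$ at $\theta_0$. Gronwall's inequality, applied to the system and its derivatives, shows that for small $\rho$ the solution exists on $[0,\theta_0]$ and that $y-y_0$ and $p$ lie in $\cA_2$. Thus $y_0\mapsto y$ is invertible for small $\rho$, and we obtain a solution $\psi\in\cA_2$.

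It follows that $\hat\theta/\theta-1\in\cA_2$ and $\operatorname{grad}_G\hat\theta-\partial_\theta\in\cA_1$. The integral curves of this gradient from $\theta=0$ therefore displace $\log\rho$ by an element of $\cA_2$, and $x$ by an element of $\rho\cA_2$. Label each point by $\hat\theta$ and the initial point of its curve. The curves are orthogonal to the level sets of $\hat\theta$, so $g$ takes the stated form. The estimate follows from the chain rule.
\end{proof}

\subsection*{Notation}
Near $S$ we always use the coordinates of Lemma \ref{normlem}, so that $h_{\theta_0}=h_Q$. Define $s\in\R$ by
\[
e^{s}=\tan(\theta_0/2),\qquad\text{so that}\qquad\tanh s=\lambda .
\]
We write $D=\rho\partial_\rho$, $k=k_0$, and $b=\rho^{-2}(d\rho^2+k)$. Tensors on the collar are written in a $b$-orthonormal frame $e_n=D$, $e_a=\rho f_a$, where $f_1,\dots,f_{n-1}$ is a local $k$-orthonormal frame. The notation $v=\cO(\rho^\gamma)$ means that the components of $v$, and all their derivatives by $D$ and $\partial_x$, are continuous and $O(\rho^\gamma)$ uniformly in $\theta\in[0,\theta_0]$. Scalar curvature is denoted by $R$, and $\Delta=\tr\nabla^2$.

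\section{Distance Functions at Infinity}\label{distsec}

Let $(X,g)$ be any filling. Choose a smooth defining function $r$ for $M$ on $X\setminus S$ so that $\bar g=r^2g$ induces $\tau$, and set $V=1/r$. The Einstein equation implies that $|dr|_{\bar g}=1+O(r)$ and that the trace-free part of $\bar\nabla^2r$ is $O(r)$. Since $\nabla^2V=V|dr|^2_{\bar g}\,g-V^2\bar\nabla^2r$, we have, locally near $M\setminus S$ and in $g$-norms,
\begin{equation}\label{hess}
\nabla^2V=(V+O(1))\,g+O(r),\qquad|dV|=V+O(1).
\end{equation}
The second estimate gives $r\leq Cr(z)e^u$ along a $g$-unit speed path that starts at $z$ at time $u=0$ and stays in such a neighborhood. Hence
\begin{equation}\label{length}
\text{a path from $z$ of $g$-length $\ell$ has $\bar g$-length at most $Cr(z)e^{\ell}$.}
\end{equation}

For a nonempty closed set $Z\subset X\setminus M$, let $t_Z$ be the distance to $Z$ in the length space $X\setminus M$. We abbreviate $t_{Q\setminus S}$ to $t_Q$.

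\begin{lemma}\label{contlem}
The function $t_Z+\log r$ extends continuously to $M\setminus(S\cup\overline Z)$.
\end{lemma}

\begin{proof}
Take concentric $\bar g$-half-balls $B\Subset B'$ about a point of this set, with $\overline{B'}$ disjoint from $\overline Z\cup Q$. A shortest path from $Z$ to $y\in B$ ends with a geodesic segment $\gamma\subset\overline{B'}$, of some length $\ell$, that starts at a point $z\in\partial B'$. By \eqref{hess}, $(V-V')'=-(V-V')+O(1)$ along $\gamma$. Thus $|V-V'|\leq CV(z)e^{-\ell}+C$ at $y$, and this is bounded by \eqref{length}. If $t_Z$ is differentiable at $y$, its gradient is $\gamma'$, so
\[
|d(t_Z+\log r)|_g^2=1-2V'/V+|dV|^2/V^2=O(r).
\]
The $\bar g$-gradient of the locally Lipschitz function $t_Z+\log r$ is therefore $O(r^{-1/2})$ almost everywhere. So the function is H\"older continuous up to $M$.
\end{proof}

We define $\varphi_Z$ to be the boundary value of $2e^{-t_Z}/r$. It is positive and continuous, and the metric $\varphi_Z^2\tau$ does not depend on the choice of $\tau$. The next lemma bounds its scalar curvature in the viscosity sense. Part (b) is a form of the inequality in \cite{DJ10,LQS17,MWYZ26}, and part (a) is in the spirit of \cite{WY99,CG99}.

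\begin{lemma}\label{touchlem}
Let $f$ be smooth near $x\in M\setminus S$, with $f\geq\varphi_Z$ and $f(x)=\varphi_Z(x)$.
\begin{enumerate}[(a)]
\item If $Z=Q$, then $R(f^2\tau)(x)\leq-n(n-1)e^{2s}$.
\item If $Z=\{p\}$ and $\varphi_p(x)>\varphi_Q(x)$, then $R(f^2\tau)(x)\leq n(n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After adding a term vanishing to fourth order, we may assume that $f$ touches $\varphi_Z$ only at $x$. After changing $\tau$, we may assume that $f=1$. Then for small $\eta$, the restriction of $t_Z$ to $\Sigma_\eta=\{r=\eta\}$ has a local minimum at a point $y_\eta$, with $y_\eta\to x$. Its value $\ell$ satisfies $2e^{-\ell}=(1+o(1))\eta$.

Let $\gamma:[0,\ell]\to X$ be a shortest path from $Z$ to $y_\eta$. In case (a) it meets $Q$ only at its initial point. In case (b) it misses $Q$, because $t_Q(y_\eta)>\ell$ for small $\eta$. Thus $\gamma$ is a geodesic, and it minimizes length among nearby paths from $Z$ to $\Sigma_\eta$.

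Let $H$ be the mean curvature of $\Sigma_\eta$ at $y_\eta$, as the boundary of $\{r\geq\eta\}$. Apply the second variation formula to the fields $j(u)Y_i$, where $Y_1,\dots,Y_n$ are parallel, orthonormal, and normal to $\gamma$, and sum over $i$. Take $j=\cosh(u-s)$ in case (a) and $j=\sinh u$ in case (b). We get
\[
0\leq n\int_0^\ell(j'^2+j^2)\,du-n\lambda j(0)^2-Hj(\ell)^2=nj(\ell)j'(\ell)-Hj(\ell)^2 .
\]
So $H\leq n\tanh(\ell-s)$ in case (a), and $H\leq n\coth\ell$ in case (b).

By \eqref{hess}, $H\to n$, and the trace-free second fundamental form of $\Sigma_\eta$ is $O(\eta^2)$. The Gauss equation thus gives
\[
\eta^2\big(R(\tau)(x)+o(1)\big)=\frac{n-1}n(H^2-n^2).
\]
Since $\tanh^2(\ell-s)-1=-(e^{2s}+o(1))\eta^2$ and $\coth^2\ell-1=(1+o(1))\eta^2$, both claims follow.
\end{proof}

\begin{proposition}\label{compprop}
Every filling satisfies $e^{2s}\varphi_Q^2\tau\leq h_*$ on $M\setminus S$. Near $S$, the left side is the metric $h_0$ of \eqref{normform}.
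\end{proposition}

\begin{proof}
The $\theta$-curve from a point $y$ to $Q$ has length $T(y)=s-\log\tan(\theta/2)$. We first show that $t_Q=T$ when $\rho$ is small. Fix a small $\rho_1>0$. Since $|dT|=1$, a path from $y$ to $Q$ that stays in $\{\rho<\rho_1\}$ has length at least $T(y)$.

For the other paths, choose $c>0$ with $c|d\rho/\rho|_{h_\theta}\leq1$. Then $F=-\log\sin\theta-c\log\rho$ satisfies $|dF|_g\leq1$. By Lemma \ref{contlem}, $t_Q+\log\sin\theta$ is bounded on $\{\rho=\rho_1\}$. A path from $y$ to $Q$ that first reaches this hypersurface at $z$ therefore has length at least
\[
F(y)-F(z)+t_Q(z)\geq T(y)+c\log(\rho_1/\rho(y))-C .
\]
This exceeds $T(y)$ when $\rho(y)$ is small. Hence $t_Q=T$, and so $e^{2s}\varphi_Q^2\tau=h_0$, near $S$.

Now write $e^{2s}\varphi_Q^2\tau=e^{-2\omega}h_*$. The function $\omega$ is continuous on $M\setminus S$, and it tends to zero at $S$ by \eqref{normform}. Suppose that it has a negative minimum at $x$. Then Lemma \ref{touchlem}(a) applies with $f^2\tau=e^{-2s-2\omega(x)}h_*$. This metric has scalar curvature $-n(n-1)e^{2s+2\omega(x)}>-n(n-1)e^{2s}$, a contradiction.
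\end{proof}

\section{The Corner and ODE Analysis}\label{odesec}

In this section $(M,[\tau])$ is asymptotically Einstein, and $S$ is totally geodesic for $\tau$. By the expansion recalled in Section \ref{backsec},
\begin{equation}\label{hstar}
h_*=b+\cO(\rho^2),\qquad E(h_*)=\cO(\rho^{n-1}).
\end{equation}
As above, we write $h_0=e^{-2\omega}h_*$. Primes denote $\theta$-derivatives.

\subsection{The Equations}
Regard $A=\frac12h_\theta^{-1}h_\theta'$ and $E=E(h_\theta)$ as endomorphisms, and take traces, norms, and covariant derivatives with respect to $h_\theta$. For the metric \eqref{normform}, the boundary condition is $A(\theta_0)=0$, and the Einstein equations are (see \cite[Section 5]{McK17})
\begin{gather}
(\tr A)'-\cot(\theta)\tr A+|A|^2=0,\qquad\dv A=d\tr A,\notag\\
E=A'-(n-1)\cot(\theta)A-\cot(\theta)(\tr A)I+(\tr A)A.\label{Aeq}
\end{gather}

\begin{remark}
Suppose that the $h_\theta$ are any smooth family of smooth AH metrics. Then $E$ vanishes at $\rho=0$, so there \eqref{Aeq} is an ODE for $A$ with zero data at $\theta_0$. Hence $A=0$ at $\rho=0$. This shows that hypothesis (b) of \cite[Theorem 1.1]{McK17} is not needed for uniqueness, as anticipated in that paper.
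\end{remark}

Since $E$ and $A'$ are continuous at $\theta=0$, equation \eqref{Aeq} forces $A(0)=0$. Thus $w=A/\sin\theta$ and $\sin(\theta)w'$ are $\cO(\rho^\varepsilon)$, and the latter vanishes at $\theta=0$. In terms of $w$, we have $w(\theta_0)=0$ and
\begin{gather}
\tr w=\int_\theta^{\theta_0}\sin(\phi)\,|w(\phi)|^2\,d\phi,\qquad\dv w=d\tr w,\label{constr}\\
E=\sin(\theta)w'-(n-2)\cos(\theta)w-\cos(\theta)(\tr w)I+\sin^2(\theta)(\tr w)w.\label{Eeq}
\end{gather}

Let $Pv=\Delta v+2\mathring Rv$, where $(\mathring Rv)_{ij}=R_{ikjl}v^{kl}$. The sign is such that $\mathring Rv=v-(\tr v)I$ in constant curvature $-1$. The formula for the variation of the Ricci tensor, together with \eqref{constr}, gives
\begin{equation}\label{Eprime}
E'=-\sin(\theta)\big(Pw-[E,w]-\nabla^2\tr w\big).
\end{equation}

At $\theta=0$, the trace of \eqref{Eeq} is $R(h_0)+n(n-1)=-2(n-1)\tr w(0)$. The conformal transformation laws, with derivatives and norms of $\omega$ taken with respect to $h_*$, now give
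\begin{equation}\label{omegaeq}
\Delta\omega-\tfrac{n-2}2|d\omega|^2-\tfrac n2(1-e^{-2\omega})=-e^{-2\omega}\tr w(0)\leq0
\end{equation}
and, as bilinear forms,
\begin{equation}\label{Econf}
\begin{split}
E(h_0)={}&E(h_*)+(n-2)(\nabla^2\omega+d\omega\otimes d\omega)\\
&+\big(\Delta\omega-(n-2)|d\omega|^2-(n-1)(1-e^{-2\omega})\big)h_* .
\end{split}
\end{equation}

We need the operators $\dv$ and $P$ of the model metric $b$. Its connection is
\[
\nabla_{e_n}e_i=0,\qquad\nabla_{e_a}e_n=-e_a,\qquad\nabla_{e_a}e_c=\delta_{ac}e_n+\rho^2\nabla^k_{f_a}f_c .
\]
Its curvature differs from that of hyperbolic space by a purely tangential term of size $\rho^2$. Let $v=\cO(\rho^\gamma)$ be symmetric, and regard $\beta_a=v_{na}$ as a one-form on $S$. A direct computation gives
\begin{align}
(\dv v)_n&=(D-n)v_{nn}+\tr v+\rho\dv_k\beta,\label{divn}\\
(\dv v)_a&=(D-n)v_{na}+\cO(\rho^{\gamma+1}),\label{diva}\\
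(Pv)_{nn}&=\big(D^2-(n-1)D-2(n-1)\big)v_{nn}+4\rho\dv_k\beta+\rho^2\Delta_kv_{nn},\label{Pnn}\\
(Pv)_{ac}&=\big(D^2-(n-1)D\big)v_{ac}+2(v_{nn}-\tr v)\delta_{ac}+\cO(\rho^{\gamma+1}).\label{Pac}
\end{align}
On functions, $\Delta_b-n=(D-n)(D+1)+\rho^2\Delta_k$. If $b$ is replaced by a metric $b+\cO(\rho^\delta)$, either in these operators or in raising an index, the error is $\cO(\rho^{\gamma+\delta})$.

We will use the following fact repeatedly. Suppose that $f=\cO(1)$ and $\gamma>0$, and that either $(D-n)f$ or $(D-n)(D+1)f$ is $\cO(\rho^\gamma)$. Then
\begin{equation}\label{odefact}
f=\cO(\rho^\gamma)\quad\text{if }\gamma<n,\qquad f=f_n\rho^n+\cO(\rho^\gamma)\quad\text{if }\gamma>n,
\end{equation}
where $f_n$ is smooth in $x$ and continuous in $\theta$. To see this, invert $D-n$ by integrating from a fixed positive value of $\rho$, and invert $D+1$ by integrating from $\rho=0$.

\subsection{Decay}

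\begin{proposition}\label{decayprop}
For every $\gamma<n-1$, we have $w=\cO(\rho^\gamma)$ and $\omega=\cO(\rho^\gamma)$.
\end{proposition}

\begin{proof}
This holds for $\gamma=\varepsilon$. Suppose that it holds for some $\gamma\geq\varepsilon$. We will prove it for any $\gamma_1\in(\gamma,\gamma+\varepsilon]$ with $\gamma_1<n-1$, which suffices by induction. Recall that $h_\theta=b+\cO(\rho^\varepsilon)$ and $E=\cO(\rho^\varepsilon)$.

By \eqref{constr}, $\tr w$ and $\dv w$ are $\cO(\rho^{2\gamma})$. Then \eqref{divn}, \eqref{diva}, and \eqref{odefact} show that $w_{nn}$ and $w_{na}$ are $\cO(\rho^{\gamma_1})$. Next, \eqref{omegaeq} gives $(D-n)(D+1)\omega=\cO(\rho^{\gamma_1})$, so $\omega=\cO(\rho^{\gamma_1})$. By \eqref{hstar} and \eqref{Econf}, $E(h_0)=\cO(\rho^{\gamma_1})$. Hence $w(0)=\cO(\rho^{\gamma_1})$ by \eqref{Eeq}.

It remains to estimate a tangential component $f=w_{ac}$. Differentiate \eqref{Eeq} in $\theta$, divide by $\sin\theta$, and compare with \eqref{Eprime}. The terms coming from $\tr w$ are $\cO(\rho^{2\gamma})$ uniformly up to $\theta=0$, because $(\tr w)'=-\sin(\theta)|w|^2$ and $\sin(\theta)w'=\cO(\rho^\varepsilon)$. Using \eqref{Pac}, we find
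\[
\mathcal Lf:=f''-(n-3)\cot(\theta)f'+(n-2)f+D^2f-(n-1)Df=\cO(\rho^{\gamma_1}).
\]

Fix $\theta_1\in(\theta_0,\pi)$ and set
\[
\zeta(\theta)=\sin^{n-2}(\theta)\int_\theta^{\theta_1}\sin^{1-n}(\phi)\,d\phi .
\]
This function is continuous and positive on $[0,\theta_0]$, with $\zeta(0)=\frac1{n-2}$. It satisfies $\mathcal L\zeta=0$, being obtained by reduction of order from the solution $\sin^{n-2}\theta$. Consequently
\[
\mathcal L(\rho^{\gamma_1}\zeta)=-\gamma_1(n-1-\gamma_1)\rho^{\gamma_1}\zeta .
\]

Work at fixed $x$ on $[0,\theta_0]\times(0,\rho_1]$. If $C$ is large, independently of $x$, then $z=\pm f-C\rho^{\gamma_1}\zeta$ satisfies $\mathcal Lz>0$. Moreover, $z\leq0$ at $\theta=0$, at $\theta=\theta_0$, and at $\rho=\rho_1$, and $z\to0$ as $\rho\to0$. The elliptic operator $\zeta^{-1}\mathcal L\zeta$ has no zeroth order term, so $z/\zeta$ has no interior maximum. Thus $z\leq0$, and $f=O(\rho^{\gamma_1})$. Since $D$ and $\partial_x$ commute with $\mathcal L$, the same argument applies to the derivatives of $f$.
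\end{proof}

\subsection{The Mass Aspect}
Fix $\sigma=n-\frac54$. Since $n\geq3$, we have $\sigma\geq\frac74$ and $2\sigma\geq\sigma+\frac74=n+\frac12$. Proposition \ref{decayprop} and \eqref{hstar} give
\begin{equation}\label{close}
h_\theta=h_*+\cO(\rho^\sigma)=b+\cO(\rho^{7/4}),\qquad E=\cO(\rho^\sigma).
\end{equation}

\begin{lemma}\label{coeflem}
Let $h=b+\cO(\rho^{7/4})$. Let $v=\cO(\rho^\sigma)$ be $h$-symmetric, with $\tr_hv$ and $\dv_hv$ both $\cO(\rho^{n+1/2})$. Then there is a function $[v]$, smooth in $x$ and continuous in $\theta$, such that
\[
v_{nn}=[v]\rho^n+\cO(\rho^{n+1/2}),\qquad(P_hv)_{nn}=-(n-2)[v]\rho^n+\cO(\rho^{n+1/2}).
\]
\end{lemma}

\begin{proof}
Replacing $h$ by $b$ costs $\cO(\rho^{n+1/2})$. By \eqref{diva} and \eqref{odefact}, $\beta=\cO(\rho^{\sigma+1})$, so $\rho\dv_k\beta=\cO(\rho^{n+3/4})$. The first claim now follows from \eqref{divn} and \eqref{odefact}. The second follows from \eqref{Pnn}, since $n^2-(n-1)n-2(n-1)=-(n-2)$.
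\end{proof}

The lemma applies to $w$ by \eqref{constr}. It applies to $E(h_*)$ and to $E$ by the contracted Bianchi identity, since $\tr E=\cO(\rho^{2\sigma})$ by \eqref{constr} and \eqref{Eeq}. In particular, $\mu(h_*)$ and all the $\mu(h_\theta)$ exist.

\begin{proposition}\label{identprop}
There is $\omega_n\in C^\infty(S)$ such that $\omega=\omega_n\rho^n+\cO(\rho^{n+1/2})$, and
\begin{equation}\label{identity}
\mu(h_*)-a_n(\theta_0)\,\mu(h_Q)=(n+1)\,\omega_n .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{omegaeq}, $(D-n)(D+1)\omega=\cO(\rho^{n+1/2})$, which gives the expansion. In the $nn$ component of \eqref{Econf}, the coefficient of $\omega_n\rho^n$ is $(n-2)n^2+n-2(n-1)=(n-2)(n^2-1)$. Hence
\begin{equation}\label{mu0}
\mu(h_0)=\mu(h_*)-(n+1)\omega_n .
\end{equation}

Now fix $x$, and let $\kappa(\theta)=[w]$ and $e(\theta)=[E]$. Solve \eqref{Eeq} for $w'$. Integrate the $nn$ components of this equation and of \eqref{Eprime} over compact subintervals of $(0,\theta_0]$, multiply by $\rho^{-n}$, and let $\rho\to0$. By Lemma \ref{coeflem}, $\kappa$ and $e$ are differentiable on $(0,\theta_0]$, with
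\[
e=\sin(\theta)\kappa'-(n-2)\cos(\theta)\kappa,\qquad e'=(n-2)\sin(\theta)\kappa .
\]
Eliminating $e$ gives $(\sin^{3-n}(\theta)\kappa')'=0$. Since $\kappa(\theta_0)=0$, there is a constant $c$ such that $\kappa(\theta)=-c\int_\theta^{\theta_0}\sin^{n-3}\phi\,d\phi$. Thus $e(\theta_0)=c\sin^{n-2}\theta_0$. On the other hand, \eqref{Eeq} at $\theta=0$ gives
\[
e(0)=-(n-2)\kappa(0)=(n-2)c\int_0^{\theta_0}\sin^{n-3}\phi\,d\phi .
\]
So $\mu(h_0)=a_n(\theta_0)\mu(h_Q)$, and \eqref{identity} follows from \eqref{mu0}.
\end{proof}

The free scalar in the expansion of \cite{McK17} is the coefficient of $\rho^n$ in the conformal factor of $h_0$. By \eqref{identity}, prescribing it is the same as prescribing the mass aspect of $Q$.

\section{Einstein Metrics: Uniqueness}\label{uniqsec}

\begin{proof}[Proof of Theorem \ref{massthm}]
By Proposition \ref{compprop}, $\omega\geq0$. Thus $\omega_n\geq0$, and \eqref{massineq} follows from \eqref{identity}.

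For the case of equality, set $z=1-e^{-(n-2)\omega/2}\geq0$. From \eqref{omegaeq} and the inequalities $ye^{-y}\leq1-e^{-y}\leq y$, we obtain
\[
\Delta_{h_*}z\leq\tfrac{n-2}2e^{-(n-2)\omega/2}\,n\omega\leq nz .
\]
By the strong maximum principle, on the collar of each component $S'$ of $S$ we have either $z>0$ or $z\equiv0$.

Suppose that $z>0$. By \eqref{hstar},
\[
(\Delta_{h_*}-n)(\rho^n+\rho^{n+1})=(n+2)\rho^{n+1}+O(\rho^{n+2}),
\]
which is positive on $\{\rho\leq\rho_1\}$ for some $\rho_1>0$. Choose $c>0$ so that $z\geq c(\rho^n+\rho^{n+1})$ at $\rho=\rho_1$. Both sides tend to zero at $S'$, so the maximum principle gives the same inequality for $\rho\leq\rho_1$. Hence $\omega_n>0$ on all of $S'$, and \eqref{massineq} is strict there.

Suppose instead that $z\equiv0$. Then $\tr w(0)=0$ by \eqref{omegaeq}, so $w\equiv0$ by \eqref{constr}. Thus $h_\theta=h_*$ for all $\theta$, and $h_*$ is Einstein near $S'$ by \eqref{Eeq}. Conversely, if $h_\theta=h_*$ is Einstein, then both sides of \eqref{massineq} vanish.
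\end{proof}

\begin{remark}
For an example of strict inequality, take $n=3$, $\theta_0=\frac\pi2$, and the flat slab $M=T^2\times[0,1]$. One filling is half of the AdS soliton, cut along a totally geodesic hypersurface. For it, $\mu(h_Q)=\frac12(\frac{2\pi}3)^3$, while $\mu(h_*)=\frac12\big(2\int_0^1(1-y^3)^{-1/2}dy\big)^3$. The two sides of \eqref{massineq} are about $7.2$ and $11.0$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{masscor}]
Near $S_i$, the metric $\csc^2(\rho)\tau$ is hyperbolic, and it takes the form in Theorem \ref{pmt} with $\sinh t=\cot\rho$. Since the expansion of $h_*$ is locally determined modulo $O(\rho^n)$, we have $h_*=\csc^2(\rho)\tau+\cO(\rho^n)$. So $M$ is asymptotically Einstein, and the upper bound follows from Theorem \ref{massthm}.

The metric $h_Q$ is complete and has scalar curvature $-n(n-1)$. By \eqref{close}, it equals $\csc^2(\rho)\tau+\cO(\rho^\sigma)$ on the end at $S_i$, and $\sigma>\frac n2$. Thus Theorem \ref{pmt} applies. By \eqref{mudef}, the quantity there is $(n-1)(n-2)\int_{S_i}\mu(h_Q)$, which gives the lower bound.
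\end{proof}

\begin{proof}[Proof of Theorem \ref{ballthm}]
For the ball, $h_*$ is hyperbolic, so $\mu(h_*)=0$. Theorem \ref{massthm} gives $\mu(h_Q)\leq0$, and Corollary \ref{masscor} gives $\int_S\mu(h_Q)=0$. Hence equality holds in \eqref{massineq}, and $g$ is hyperbolic near $S$. Einstein metrics are real analytic \cite{DK81} and $X$ is connected, so $g$ has constant curvature $-1$ everywhere.

It remains to determine the topology. We use the following observation. Suppose that a complete connected hyperbolic manifold of dimension at least two is homeomorphic to the interior of a compact manifold with a simply connected boundary component. Then it is hyperbolic space. Indeed, a closed collar of the corresponding end lifts to the universal cover, with one lift for each deck transformation. The lifts are disjoint, closed, and noncompact, and they have compact boundary. Since hyperbolic space has one end, there is only one lift.

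By the Gauss equation, $h_Q$ is hyperbolic. Let $Q_1$ be the component of $Q$ containing $S=\Sp^{n-1}$. As $n\geq3$, the observation shows that $Q_1\setminus S$ is $\Hy^n$. Thus the component $M\cup Q_1$ of $\partial X$ is simply connected.

Since $g$ has constant curvature and $K_Q=\lambda g|_{TQ}$, the metric has the form $\csc^2(\theta)[d\theta^2+h_Q]$ in normal coordinates near all of $Q\setminus S$. Attach $[\theta_0,\pi)\times(Q\setminus S)$, with the metric given by the same formula. The result is a complete hyperbolic manifold without boundary, homeomorphic to the interior of $X$. By the observation it is $\Hy^{n+1}$. In particular it has one end, so $Q=Q_1$. Therefore $X\setminus M$ is a region of $\Hy^{n+1}$ bounded by a complete connected umbilic hypersurface with principal curvature $\lambda\in(-1,1)$. This is the hyperbolic wedge.
\end{proof}

\section{Einstein Metrics: Nonexistence}\label{nonsec}

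We begin with three further properties of the functions $\varphi_p$, valid for any filling. The first adapts the volume estimate of \cite{DJ10,LQS17,MWYZ26}.

\begin{lemma}\label{pointlem}
Let $p$ range over $X\setminus M$.
\begin{enumerate}[(a)]
\item $\int_{\{\varphi_p>\varphi_Q\}}\varphi_p^n\,dv_\tau\leq|\Sp^n|$.
\item If $p\to x\in M$, then $\varphi_p\to0$ locally uniformly on $M\setminus(S\cup\{x\})$.
\item If $p\to x\in M\setminus S$, then there are points $x_p\to x$ such that, in $\tau$-normal coordinates at $x_p$ and for every $\xi\in\R^n$,
\[
\liminf\,r(p)\,\varphi_p\big(r(p)\xi\big)\geq\frac2{1+|\xi|^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near $M\setminus S$, use product coordinates given by the gradient lines of $r$. In these, $g=r^{-2}\big((1+O(r))dr^2+\tau+o(1)\big)$.

For (a), let $K\subset\{\varphi_p>\varphi_Q\}$ be compact. On a thin collar over $K$ we have $t_p<t_Q$, so its points are joined to $p$ by minimizing geodesics that miss $Q$. Bishop's Jacobian comparison applies along these geodesics. So the part of the collar where $t_p<\ell$ has volume at most
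\[
|\Sp^n|\int_0^\ell\sinh^nu\,du=(1+o(1))\frac{e^{n\ell}}{n2^n}|\Sp^n|\qquad(\ell\to\infty).
\]
By Lemma \ref{contlem}, that part contains a region $r>(2+o(1))e^{-\ell}/\varphi_p$. The volume of this region is $(1+o(1))\frac{e^{n\ell}}{n2^n}\int_K\varphi_p^n\,dv_\tau$, which proves (a).

For (b), let $Z$ be a small closed half-ball about $x$ if $x\notin S$, and let $Z=\{\rho\leq\rho_1\}$ if $x\in S$. The distance $\ell_p$ from $p$ to the complement of $Z$ tends to infinity. This follows from \eqref{length} in the first case, and from the boundedness of $|d\log\rho|_g$ in the second. Away from $\overline Z$ we have $\varphi_p\leq e^{-\ell_p}\varphi_Z$, and (b) follows.

For (c), let $x_p$ be the foot of the gradient line through $p$. After the coordinates are dilated by $1/r(p)$, the metric converges locally uniformly to that of the upper half-space, with $p=(0,1)$. The distance from $p$ to the rescaled point $(\xi,\delta)$ is thus at most their hyperbolic distance plus $o(1)$. Along the gradient line from that point to $M$, the function $t_p+\log r$ increases by at most $O(r(p))$. As $\delta\to0$, the hyperbolic distance is $\log((1+|\xi|^2)/\delta)+o(1)$. This gives (c).
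\end{proof}

In what follows, $L=-\Delta+\frac{n-2}{4(n-1)}R$ is the conformal Laplacian, $q=\frac{n+2}{n-2}$, $c_n=\frac{n(n-2)}4$, and $\|\cdot\|$ is the $L^{q+1}$ norm. The sharp Sobolev inequality on the unit sphere is
\begin{equation}\label{sobolev}
c_n|\Sp^n|^{2/n}\|f\|^2\leq\int fLf .
\end{equation}
A nonzero $f\geq0$ gives equality only if $f^{4/(n-2)}g_{\Sp^n}$ is a constant multiple of a M\"obius pullback of $g_{\Sp^n}$. We call the volume measure of such a metric, normalized to have mass one, a \emph{round measure}.

\begin{proof}[Proof of Theorem \ref{nonthm}]
Choose $m\in\{0,1\}$ so that $n-m$ is odd, and write points of $\Sp^n$ as $(\xi,\xi')\in\R^{m+1}\times\R^{n-m}$. The involution $\iota(\xi,\xi')=(\xi,-\xi')$ reverses orientation, and its fixed set is $\Lambda=\{\xi'=0\}\cong\Sp^m$. Set $\Omega_j=\{|\xi'|\geq1/j\}$. Then $\Omega_j/\iota$ is diffeomorphic to $M=\mathbb{RP}^{n-m-1}\times B^{m+1}$, and $\Omega_j$ is its orientation cover.

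We claim that for some $j$, a $C^3$ neighborhood of the round class on $\Omega_j/\iota$ has the required property. If not, there are $\iota$-invariant metrics $\tau_j$ on $\Omega_j$, within $1/j$ of the round metric in $C^3$, whose quotients have fillings $X_j$ at angles at least $\theta_*$. The orientation cover $\hat X_j$ of $X_j$ is then a filling of $(\Omega_j,[\tau_j])$. Its deck transformation is an isometry extending $\iota$. We work in $\hat X_j$, and write $Q_j$ for its finite boundary.

\emph{Step 1: the finite boundary recedes.} Write the Loewner--Nirenberg metric of $\Omega_j$ as $U_j^{4/(n-2)}\tau_j$, so that $L_{\tau_j}U_j=-c_nU_j^q$. By the Keller--Osserman interior bound (see \cite{LN74}) and elliptic estimates, every subsequence has a further subsequence that converges locally uniformly on $\Sp^n\setminus\Lambda$. The limit is a nonnegative solution of $LU=-c_nU^q$.

Now $\Sp^n\setminus\Lambda$ is conformal to $\Hy^{m+1}\times\Sp^{n-m-1}$, whose scalar curvature is $(n-1)(n-2-2m)\geq0$. On this product, the solution satisfies $\Delta U\geq c_nU^q$. It is bounded, by the interior bound and homogeneity, so it vanishes by the Omori--Yau maximum principle. Thus $U_j\to0$.

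Since $e^{-s}\leq\cot(\theta_*/2)$, Proposition \ref{compprop} shows that $\varphi_{Q_j}\to0$ locally uniformly on $\Sp^n\setminus\Lambda$. We may therefore choose $\iota$-invariant open sets $G_j$, relatively compact in the interior of $\Omega_j$ and exhausting $\Sp^n\setminus\Lambda$, and numbers $\eta_j\to0$, such that $\varphi_{Q_j}^{(n-2)/2}<\eta_j$ on $G_j$.

\emph{Step 2: a family of measures.} For $p\in\hat X_j\setminus\Omega_j$, define on $G_j$
\[
z_p=\big(\varphi_p^{(n-2)/2}-\eta_j\big)_+,\qquad\nu_p=|\Sp^n|^{-1}z_p^{q+1}\,dv_{\tau_j}.
\]
By Lemma \ref{pointlem}(a), $\nu_p$ has mass at most one. For $p\in\Omega_j$, let $\nu_p$ be the unit point mass at $p$ if $p\in G_j$, and zero otherwise. Then $\nu_p=0$ for all $p\in Q_j$, since $\varphi_p\leq\varphi_{Q_j}$ at finite points of $Q_j$.

The map $p\mapsto\nu_p$ is equivariant. It is also continuous on all of $\hat X_j$ in the vague topology, that is, when tested against $C_c(G_j)$. Away from $\Omega_j$, this holds because $\log\varphi_p$ is $1$-Lipschitz in $p$. At points of $\Omega_j\setminus G_j$, it follows from Lemma \ref{pointlem}(b). At points of $G_j$, it follows from Lemma \ref{pointlem}(c), Fatou's lemma, and the mass bound, since $\int_{\R^n}2^n(1+|\xi|^2)^{-n}d\xi=|\Sp^n|$.

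\emph{Step 3: the possible limits.} Let $p_j\in\hat X_j$, and suppose that $\nu_{p_j}\to\nu$ vaguely on $\Sp^n\setminus\Lambda$ along a subsequence. We show that $\nu$ is zero, a unit point mass, or a round measure.

We may assume that $p_j\notin\Omega_j$. Write $z_j=z_{p_j}$. By Lemma \ref{touchlem}(b) and the positivity of $R(\tau_j)$,
\[
L_{\tau_j}z_j\leq c_n(z_j+\eta_j)^q\quad\text{on }G_j
\]
in the viscosity sense. (Where $z_j=0$ this is automatic.) The right side is continuous, so the inequality also holds in distributions \cite{Ish95}, and $z_j\in H^1_{\mathrm{loc}}$. Test it against $\chi^2z_j$, where $0\leq\chi\in C_c^\infty(\Sp^n\setminus\Lambda)$. Since $\|z_j\|$ is bounded, this and \eqref{sobolev} give
\begin{equation}\label{energy}
(c_n-o(1))|\Sp^n|^{2/n}\|\chi z_j\|^2\leq\int\chi z_j\,L_{\tau_j}(\chi z_j)\leq c_n\int\chi^2z_j^{q+1}+\int z_j^2|d\chi|^2+o(1).
\end{equation}
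In particular, $z_j$ is bounded in $H^1_{\mathrm{loc}}$. After passing to a subsequence, $z_j\to z$ in $L^a_{\mathrm{loc}}$ for all $a<q+1$. Then $Lz\leq c_nz^q$ on $\Sp^n\setminus\Lambda$, and $|\Sp^n|^{-1}z^{q+1}dv\leq\nu$.

If $z=0$, then \eqref{energy} becomes $\big(\int\chi^{q+1}d\nu\big)^{(n-2)/n}\leq\int\chi^2d\nu$. Hence $\nu(B)^{(n-2)/n}\leq\nu(B)$ for every Borel set $B$. So $\nu$ takes only the values $0$ and $1$, and it is zero or a unit point mass.

Suppose that $z\neq0$. Let $\chi_\delta$ be standard cutoffs that vanish within distance $\delta$ of $\Lambda$ and equal one beyond distance $2\delta$. By H\"older's inequality,
\[
\int z\big(|\Delta\chi_\delta|+|d\chi_\delta|\big)\leq C\|z\|\,\delta^{-2+(n-m)(n+2)/(2n)}.
\]
The exponent is positive, because $n\geq4$ when $m=1$. Thus $Lz\leq c_nz^q$ on all of $\Sp^n$. Since the Green's function of $L$ is positive, $z\leq y$, where $y=c_nL^{-1}z^q\in H^1(\Sp^n)$. As $\|z\|^{q+1}\leq|\Sp^n|$, we find
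\[
c_n|\Sp^n|^{2/n}\|y\|^2\leq\int yLy=c_n\int z^qy\leq c_n\|z\|^q\|y\|\leq c_n|\Sp^n|^{2/n}\|y\|^2 .
\]
Equality holds throughout. So $z=y$ is extremal for \eqref{sobolev}, and $\|z\|^{q+1}=|\Sp^n|$. Since $\nu$ has mass at most one, it is the round measure $|\Sp^n|^{-1}z^{q+1}dv$.

\emph{Step 4: a null-cobordism.} Let $\chi:\Sp^n\to[0,1]$ be smooth and $\iota$-invariant, equal to zero near $\Lambda$ and to one outside a thin neighborhood of $\Lambda$. For a measure $\nu$, set
\[
A(\nu)=\int\chi\,d\nu,\qquad F(\nu)=\int\chi\,\xi\,d\nu\in\R^{m+1}.
\]
If the neighborhood is thin enough, then no round measure or unit point mass has $(A,F)=(\frac12,0)$. For otherwise we obtain a sequence of such measures, with neighborhoods shrinking to $\Lambda$. Round measures and point masses form a weakly compact family on $\Sp^n$, and a limit of the sequence gives $\Lambda$ mass at least $\frac12$. The limit is therefore a point mass at some $(\xi_0,0)$ with $|\xi_0|=1$. But then $F\to\frac12\xi_0\neq0$, a contradiction. Fix such a $\chi$.

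For large $j$, the map $p\mapsto(A(\nu_p),F(\nu_p))$ descends to a continuous map on $X_j$. By Step 3, it omits the value $(\frac12,0)$ when $j$ is large. It vanishes on the finite boundary, and on the infinite boundary it equals $(\chi,\chi\xi)$. Thus $\{A>\frac12\}$ is a manifold whose boundary lies in the interior of $\Omega_j/\iota$. On that boundary, $F$ vanishes transversally, exactly along $\{\xi=0\}/\iota=\mathbb{RP}^{n-m-1}$.

The function $|F|$ has a positive lower bound on the compact set $\{A=\frac12\}$. Approximate $F$ to within this bound by a smooth map that agrees with $F$ on $\Omega_j/\iota$ and is transverse to zero on $\{A>\frac12\}$. Its zero set in $\{A>\frac12\}$ is a compact manifold with boundary $\mathbb{RP}^{n-m-1}$. But this projective space has Euler characteristic one, whereas a boundary has even Euler characteristic. This contradiction proves the claim.

\emph{Step 5: the case of $\mathbb{CP}^2$.} Here $n=5$. Let $N=\mathbb{CP}^2$, with the Fubini--Study metric scaled so that its Einstein constant is $3$. Its volume is $2\pi^2=\frac34|\Sp^4|$. By Petean's theorem \cite{Pet09}, if $N^{n-1}$ is closed with $\Ric\geq n-2$, then \eqref{sobolev} holds for compactly supported functions on $N\times\R_t$, with the left side multiplied by $(|N|/|\Sp^{n-1}|)^{2/n}$. In our case this factor is $(\frac34)^{2/n}$.

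We argue as before, with $N\times[-j,j]$ in place of $\Omega_j$, with the product metric in place of the round one, and without passing to a cover. Steps 1 and 2 are unchanged, since $N\times\R$ is homogeneous and has positive scalar curvature. Choose $l_j\to\infty$ so slowly that $N\times[-2l_j,2l_j]\subset G_j$ and $\eta_j^{q+1}l_j\to0$. Set $\xi=t/l_j$, and push the measures $\nu_{p_j}$ forward by $\xi$.

Use \eqref{energy}, with the additional factor on the left, for cutoffs $\chi(\xi)$ with $\chi\in C_c^\infty((-2,2))$. The gradient term is at most $C\|d\chi\|_{L^n}^2=O(l_j^{2/n-2})$, which tends to zero. So every vague limit $\nu$ on $(-2,2)$ satisfies $(\frac34)^{2/n}\nu(B)^{(n-2)/n}\leq\nu(B)$. Each Borel set thus has measure zero or at least $\frac34$. As the total mass is at most one, $\nu$ is zero or a single atom of mass at least $\frac34$.

Now fix such a $\chi$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$, and define $A$ and $F$ as above. If a limit had $(A,F)=(\frac12,0)$, its atom would lie at $\xi=0$, and then $A\geq\frac34$, which is absurd. The argument of Step 4 therefore exhibits $\mathbb{CP}^2$ as a boundary. This is impossible, since its Euler characteristic is three.
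\end{proof}

\begin{thebibliography}{MWYZ26}

\bibitem[ACF92]{ACF92} L. Andersson, P. T. Chru\'sciel, and H. Friedrich, \emph{On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations}, Comm. Math. Phys. 149 (1992), 587--612.

\bibitem[ACG08]{ACG08} L. Andersson, M. Cai, and G. J. Galloway, \emph{Rigidity and positivity of mass for asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 9 (2008), 1--33.

\bibitem[AD98]{AD98} L. Andersson and M. Dahl, \emph{Scalar curvature rigidity for asymptotically locally hyperbolic manifolds}, Ann. Global Anal. Geom. 16 (1998), 1--27.

\bibitem[AdL20]{AdL20} S. Almaraz and L. L. de Lima, \emph{The mass of an asymptotically hyperbolic manifold with a non-compact boundary}, Ann. Henri Poincar\'e 21 (2020), 3727--3756.

\bibitem[AdL22]{AdL22} S. Almaraz and L. L. de Lima, \emph{Rigidity of non-compact static domains in hyperbolic space via positive mass theorems}, arXiv:2206.09768.

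\bibitem[AM88]{AM88} P. Aviles and R. C. McOwen, \emph{Complete conformal metrics with negative scalar curvature in compact Riemannian manifolds}, Duke Math. J. 56 (1988), 395--398.

\bibitem[BC88]{BC88} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem[BGW23]{BGW23} S. Blitz, A. R. Gover, and A. Waldron, \emph{Conformal fundamental forms and the asymptotically Poincar\'e--Einstein condition}, Indiana Univ. Math. J. 72 (2023).

\bibitem[BW26]{BW26} S. Brendle and Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, preprint, 2026.

\bibitem[CD19]{CD19} P. T. Chru\'sciel and E. Delay, \emph{The hyperbolic positive energy theorem}, arXiv:1901.05263.

\bibitem[CG99]{CG99} M. Cai and G. J. Galloway, \emph{Boundaries of zero scalar curvature in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999), 1769--1783.

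\bibitem[CG25]{CG25} S.-Y. A. Chang and Y. Ge, \emph{On the problem of filling by a Poincar\'e--Einstein metric in dimension 4}, preprint, 2025.

\bibitem[CH03]{CH03} P. T. Chru\'sciel and M. Herzlich, \emph{The mass of asymptotically hyperbolic Riemannian manifolds}, Pacific J. Math. 212 (2003), 231--264.

\bibitem[DJ10]{DJ10} S. Dutta and M. Javaheri, \emph{Rigidity of conformally compact manifolds with the round sphere as the conformal infinity}, Adv. Math. 224 (2010), 525--538.

\bibitem[DK81]{DK81} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem[GH17]{GH17} M. J. Gursky and Q. Han, \emph{Non-existence of Poincar\'e--Einstein manifolds with prescribed conformal infinity}, Geom. Funct. Anal. 27 (2017), 863--879.

\bibitem[Her16]{Her16} M. Herzlich, \emph{Computing asymptotic invariants with the Ricci tensor on asymptotically flat and asymptotically hyperbolic manifolds}, Ann. Henri Poincar\'e 17 (2016), 3605--3617.

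\bibitem[HKLZ26]{HKLZ26} S. Hirsch, M. Khuri, M. Lesourd, and Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.

\bibitem[Ish95]{Ish95} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995), 101--120.

\bibitem[KR01]{KR01} A. Karch and L. Randall, \emph{Locally localized gravity}, J. High Energy Phys. 05 (2001), 008.

\bibitem[Lio85]{Lio85} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 1}, Rev. Mat. Iberoamericana 1 (1985), 145--201.

\bibitem[LN74]{LN74} C. Loewner and L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}, Contributions to Analysis, Academic Press, 1974, 245--272.

\bibitem[Lor26]{Lor26} J. Loren, \emph{Sharp Yamabe bounds for spherical three-space forms via four-dimensional Poincar\'e--Einstein compactness}, arXiv:2610.18793.

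\bibitem[LQS17]{LQS17} G. Li, J. Qing, and Y. Shi, \emph{Gap phenomena and curvature estimates for conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. 369 (2017), 4385--4413.

\bibitem[Maz91]{Maz91} R. Mazzeo, \emph{Regularity for the singular Yamabe problem}, Indiana Univ. Math. J. 40 (1991), 1277--1299.

\bibitem[McK17]{McK17} S. E. McKeown, \emph{Formal theory of cornered asymptotically hyperbolic Einstein metrics}, arXiv:1708.02390.

\bibitem[McK19]{McK19} S. E. McKeown, \emph{Exponential map and normal form for cornered asymptotically hyperbolic metrics}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem[Mia24]{Mia24} R.-X. Miao, \emph{Bound of Casimir effect by holography}, arXiv:2412.04122.

\bibitem[MWYZ26]{MWYZ26} L. Mazurowski, T. Wang, X. Yao, and X. Zhou, \emph{A Poincar\'e--Einstein Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem[NTU12]{NTU12} M. Nozaki, T. Takayanagi, and T. Ugajin, \emph{Central charges for BCFTs and holography}, J. High Energy Phys. 06 (2012), 066.

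\bibitem[Pet09]{Pet09} J. Petean, \emph{Isoperimetric regions in spherical cones and Yamabe constants of $M\times S^1$}, Geom. Dedicata 143 (2009), 37--48.

\bibitem[Qin03]{Qin03} J. Qing, \emph{On the rigidity for conformally compact Einstein manifolds}, Int. Math. Res. Not. (2003), no. 21, 1141--1153.

\bibitem[Tak11]{Tak11} T. Takayanagi, \emph{Holographic dual of a boundary conformal field theory}, Phys. Rev. Lett. 107 (2011), 101602.

\bibitem[Tsa26]{Tsa26} T.-Y. Tsang, \emph{Positive mass theorem for initial data sets with arbitrary ends}, arXiv:2604.26978.

\bibitem[Wan01]{Wan01} X. Wang, \emph{The mass of asymptotically hyperbolic manifolds}, J. Differential Geom. 57 (2001), 273--299.

\bibitem[WY99]{WY99} E. Witten and S.-T. Yau, \emph{Connectedness of the boundary in the AdS/CFT correspondence}, Adv. Theor. Math. Phys. 3 (1999), 1635--1655.

\end{thebibliography}

\end{document}
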